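\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\RNo}{\R^N\setminus\{0\}}
\numberwithin{equation}{section}

\begin{document}

\title[Scalar field equations with a critical Hardy potential]{Scalar field equations with a critical Hardy potential: sharp conditions for ground states and non-radial solutions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

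\begin{abstract}
We consider the equation
$$-\Delta u-\frac{(N-2)^2}{4|x|^2}u=g(u)\quad\mbox{in }\RNo,\qquad N\geq3,$$
where $g$ is continuous and its primitive $G$ is positive somewhere. We show that the critical growth of $G$ for this problem is $|s|^{2^*}|\log|s||^{-2(N-1)/(N-2)}$. If $G^+$ is of lower order at zero and at infinity, and $g$ vanishes identically on neither half-line, then the energy has a minimizer on the Poho\v{z}aev constraint if and only if $\int_0^\infty G(\pm s)s^{-2^*-1}\,ds<0$. Neither oddness, nor a positive mass, nor a lower bound on $G$ is needed. At the critical growth, minimizers exist below an explicit level and may fail to exist at that level. For odd $g$ satisfying the Berestycki--Lions conditions, we find a least energy solution in every sign-changing symmetry class. This gives infinitely many non-radial solutions in every dimension $N\geq3$, including $N=3$.
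\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with ground states and non-radial solutions of
\begin{equation}\label{eq:mu}
-\Delta u-\mu\frac{u}{|x|^2}=g(u)\quad\mbox{in }\RNo,
\end{equation}
where $N\geq 3$. Our main interest lies in the case where $\mu$ is the optimal Hardy constant,
\begin{equation}\label{eq:main}
-\Delta u-\frac{(N-2)^2}{4|x|^2}u=g(u)\quad\mbox{in }\RNo.
\end{equation}
Throughout, $G(s):=\int_0^sg(\tau)\,d\tau$ and
$$
a:=\frac{N-2}{2},\qquad 2^*:=\frac{2N}{N-2},\qquad \theta:=\frac{2^*}{2},\qquad \kappa:=1+\theta=\frac{2(N-1)}{N-2}.
$$

For $\mu=0$, Berestycki and Lions \cite{BL} found a ground state under almost necessary conditions. They allow zero mass, and at infinity they require only the one-sided bound $\limsup_{s\to\infty}g(s)/s^{2^*-1}\leq0$; see also \cite{BrezisLieb,Mederski2}. The range $\mu<a^2$ was treated by Li, Li and Tang \cite{LiLiTang}. For $\mu=a^2$ one has to leave $H^1(\R^N)$ for its completion $X^1(\R^N)$ in the norm $\big(\int_{\R^N}|\nabla u|^2-a^2|x|^{-2}u^2+u^2\,dx\big)^{1/2}$. Power nonlinearities were studied in this space in \cite{TZ,MNN}, and a related Schr\"odinger equation in \cite{BKS}. The work closest to ours is that of Bieganowski and Strzelecki \cite{BS1}, who assume that
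\begin{itemize}
\item[(G)] $g$ is continuous, $-\infty<\liminf_{s\to0}g(s)/s\leq\limsup_{s\to0}g(s)/s<0$, $g(s)=o(|s|^{p-1})$ as $|s|\to\infty$ for some $p\in(2,2^*)$, and $G(\zeta_0)>0$ for some $\zeta_0>0$.
\end{itemize}
They prove that \eqref{eq:main} has a solution minimizing the energy on the Poho\v{z}aev constraint, that some minimizer is radial if $g$ is odd, and that nontrivial nonnegative solutions are not in $H^1(\R^N)$ if $g(s)\geq0$ for large $s$.

Condition (G) is much stronger than what is needed for $\mu=0$. It excludes zero and infinite mass, and all growth rates beyond the subcritical powers. It also excludes the cubic-quintic nonlinearity, which cannot be handled by the usual truncation, because solutions are unbounded. Our first aim is to determine what is true in these cases. The answer differs from the Berestycki--Lions theorem in two respects: the critical growth carries a logarithmic correction, and a global condition on $G$ appears.

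The second aim concerns non-radial solutions. For $\mu=0$ and general odd $g$, infinitely many of them were found by Mederski \cite{Mederski1} and Jeanjean and Lu \cite{JeanjeanLu} when $N=4$ or $N\geq6$, with the symmetries of \cite{BartschWillem}, and very recently by Ji and Luo \cite{JiLuo} when $N=5$. For $N=3$ we know of such results only for particular nonlinearities, see \cite{MPW}. For \eqref{eq:main}, one non-radial solution is obtained in \cite{BS1} when $N\geq4$. Infinitely many are obtained in \cite{BS2} when $N=4$ or $N\geq6$, under (G) and an additional condition of Ambrosetti--Rabinowitz type. The symmetries used in \cite{BS1,BS2} are not available in $\R^3$. We will show that in the presence of the Hardy potential \emph{every} symmetry group can be used.

Since we do not assume a positive mass, we work in the homogeneous space
$$
Y:=\left\{u\in H^1_{\loc}(\RNo)\ :\ \xi(u):=\int_{\R^N}|x|^{2-N}\big|\nabla(|x|^au)\big|^2\,dx<\infty\right\}.
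$$
It contains $\cD^{1,2}(\R^N)$, on which $\xi(u)=\int_{\R^N}|\nabla u|^2-a^2|x|^{-2}u^2\,dx$. On the set $\cE:=\{u\in Y: G(u)\in L^1(\R^N)\}$ we put
$$
I(u):=\int_{\R^N}G(u)\,dx,\qquad J(u):=\frac12\xi(u)-I(u),
$$
and we define
$$
\cM:=\{u\in\cE\ :\ \xi(u)=2^*I(u)>0\},\qquad c:=\inf_{\cM}J.
$$
By a \emph{solution} we mean a function $u\in\cE\cap L^\infty_{\loc}(\RNo)$ which satisfies the equation in $\cD'(\RNo)$. Under the positive mass condition
\begin{equation}\label{eq:mass}
\limsup_{s\to0}\frac{G(s)}{s^2}<0
\end{equation}
we have $\cE\subset X^1(\R^N)$. Under (G), the constraint and the notion of solution are those of \cite{BS1}; see Remark \ref{R:compare}.

Our conditions on the nonlinearity are the following:
\begin{itemize}
\item[(H1)] $g:\R\to\R$ is continuous, and vanishes identically neither on $(0,\infty)$ nor on $(-\infty,0)$;
\item[(H2)] $\displaystyle b:=\limsup_{|\log|s||\to\infty}\frac{G^+(s)\,|\log|s||^{\kappa}}{|s|^{2^*}}<\infty$;
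\item[(H3)] $G(\zeta_0)>0$ for some $\zeta_0\in\R$;
\item[(H4)] $\displaystyle A_\pm:=\int_0^\infty\frac{G(\pm s)}{s^{2^*+1}}\,ds<0$ for both signs.
\end{itemize}
The limit in (H2) covers both $s\to0$ and $|s|\to\infty$. Under (H2), $A_\pm\in[-\infty,\infty)$ is well defined. With $S$ the best Sobolev constant, we set
$$
c_b:=\frac{S^{N/2}}{N\,2^{N-1}\,(2^*b)^{(N-2)/2}}\quad\mbox{for }b>0,\qquad c_0:=\infty .
$$

\begin{Th}\label{Th:1}
Let (H1)--(H3) hold.
\begin{enumerate}
\item[(a)] $c>0$ if and only if (H4) holds.
\item[(b)] If (H4) holds and $c<c_b$, then $J$ has a minimizer on $\cM$. In particular, when $b=0$, a minimizer exists if and only if (H4) holds.
\item[(c)] Every nontrivial solution of \eqref{eq:main} lies in $\cM$, and in $C^{1,\alpha}_{\loc}(\RNo)$ for all $\alpha\in(0,1)$.
\item[(d)] Every minimizer $u$ of $J$ on $\cM$ is a solution, hence a ground state. It is radial, of class $C^2(\RNo)$ and of one sign, and $|u|$ is radially nonincreasing.
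\item[(e)] Assume moreover that
\begin{equation}\label{eq:twosided}
|g(s)|\leq C|s|\left(1+\frac{|s|^{2^*-2}}{\log^\kappa(e+|s|)}\right),\qquad s\in\R .
\end{equation}
Then every nontrivial nonnegative solution satisfies $\liminf_{x\to0}|x|^au(x)>0$, so it is not in $H^1(\R^N)$. For every minimizer, $|x|^au(x)$ has a finite nonzero limit as $x\to0$.
\end{enumerate}
\end{Th}

Condition (G) implies (H1)--(H4) and \eqref{eq:twosided}, with $b=0$ and $A_\pm=-\infty$. Even under (G), parts (d) and (e) strengthen \cite[Theorem 1.1(e),(f)]{BS1}: they concern all minimizers, and need neither oddness nor a sign of $g$ at infinity. Outside (G), we obtain ground states for
$$
-s+\lambda s^3-s^5\quad(\lambda>4/\sqrt3),\qquad s\log s^2,\qquad -s+\frac{|s|^{2^*-2}s}{\log^\beta(e+|s|)}\quad(\beta>\kappa),
$$
and for the zero mass nonlinearities $|s|^{q-2}s-|s|^{p-2}s$ with $2<p<q<2^*$ or $2^*<q<p$. On the other hand, $g(s)=\min\{|s|^{p-2},|s|^{q-2}\}s$ with $2<p<2^*<q$ admits a ground state when $\mu=0$, but it violates (H4). We stress that (H4) is necessary for the existence of minimizers; we do not claim that it is necessary for the existence of solutions.

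The growth condition cannot be relaxed.

\begin{Th}\label{Th:2}
\begin{enumerate}
\item[(a)] Let (H1) hold, and let $G(s)|\log s|^\kappa s^{-2^*}\to\infty$ as $s\to\infty$ or as $s\to0^+$. Then $c=0$, and $J$ has no minimizer on $\cM$.
\item[(b)] There is a smooth odd $g$ with $g'(0)<0$ and $g(s)\sim2^*s^{2^*-1}(\log s)^{-\kappa}$ as $s\to\infty$, for which $b=1$, $c=c_1$, and $J$ has no minimizer on $\cM$.
\end{enumerate}
\end{Th}

In particular, the classical Berestycki--Lions conditions do not guarantee a minimizer on $\cM$. They do suffice for non-radial solutions. Here we assume:
\begin{itemize}
\item[(O1)] $g$ is continuous and odd, and (H3) holds;
\item[(O2)] $\limsup_{s\to0^+}g(s)/s^{2^*-1}\leq0$ and $\limsup_{s\to\infty}g(s)/s^{2^*-1}\leq0$;
\item[(O3)] if $N=3$, then \eqref{eq:mass} holds.
\end{itemize}
Given a closed subgroup $\Gamma\subset\mathcal O(N)$ and a continuous surjective homomorphism $\chi:\Gamma\to\{\pm1\}$, let
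$$
\cD_\chi:=\{u\in\cD^{1,2}(\R^N)\ :\ u\circ\gamma=\chi(\gamma)u\mbox{ for all }\gamma\in\Gamma\}.
$$
Nonzero elements of $\cD_\chi$ are non-radial and change sign.

\begin{Th}\label{Th:3}
Let $N\geq3$ and let (O1)--(O3) hold.
\begin{enumerate}
\item[(a)] For every $(\Gamma,\chi)$ with $\cD_\chi\neq\{0\}$, equation \eqref{eq:main} has a solution $u\in\cM\cap\cD_\chi$ with
$$
J(u)=\inf_{\cM\cap\cD_\chi}J>2\inf_{\cM}J .
$$
\item[(b)] For every $\mu>0$, in particular for $\mu=a^2$, equation \eqref{eq:mu} has a sequence of non-radial, sign-changing solutions $u_j\in\cD^{1,2}(\R^N)$ with
$$
\frac12\int_{\R^N}|\nabla u_j|^2-\mu\frac{u_j^2}{|x|^2}\,dx-\int_{\R^N}G(u_j)\,dx\to\infty .
$$
\end{enumerate}
Under \eqref{eq:mass}, all these solutions belong to $H^1(\R^N)$.
\end{Th}

Part (a) contains \cite[Theorem 1.2]{BS1}. Part (b) extends the non-radial result of \cite{BS2} to $N=3$ and $N=5$, and removes its additional hypotheses. The assumption $\mu>0$ is essential to the method. For $\mu=0$ and $g(s)=-s+|s|^{p-2}s$, no nontrivial solution is odd in $x_1$ \cite{EstebanLions}, so the analogue of (a) is false. We make no claim about the case $\mu=0$, $N=3$.

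As in \cite{BL,BrezisLieb}, we maximize $I$ with the quadratic part fixed. The new point in Theorem \ref{Th:1} is that $\xi$ vanishes on the multiples of $|x|^{-a}$, and (H4) is exactly what prevents maximizing sequences from drifting along this line. The exponent $\kappa$ and the constant behind $c_b$ come from Bliss' inequality \cite{Bliss}. Their role in weighted Hardy--Sobolev inequalities is known from \cite{FT,AFT,Z}, and the condition $c<c_b$ is of Brezis--Nirenberg type \cite{BN}.

In Theorem \ref{Th:3}, compactness can be lost only through finitely many congruent bumps escaping to infinity. Placing them at distance of order $R$ from the origin gains more Hardy energy than it costs to cut them off. The principle that a slowly decaying attractive potential outweighs the interaction of bumps is well known for more regular nonlinearities, see \cite{CDS,GM,ClappSalazar}. Here it is carried out using only a one-sided bound on $g$.

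Sections \ref{sect:2} and \ref{sect:3} set up the spaces and the variational problem, and Section \ref{sect:4} contains the compactness analysis for radial functions. Minimizers are found in Section \ref{sect:5}. Their properties and Theorem \ref{Th:2} are proved in Section \ref{sect:6}, and Theorem \ref{Th:3} in Section \ref{sect:7}.

We write $B_R:=B(0,R)$, $\omega:=|\Sp|$, $s^\pm:=\max\{\pm s,0\}$, and $\|\cdot\|_p$ for the norm of $L^p(\R^N)$. The letter $C$ stands for positive constants whose value is unimportant.

\section{Functional setting}\label{sect:2}

We use the Emden--Fowler variables
$$
x=e^{-t}\sigma,\qquad u(x)=e^{at}v(t,\sigma),\qquad (t,\sigma)\in\cC:=\R\times\Sp .
$$
The letters $v$, $v_n$ always denote the functions associated in this way with $u$, $u_n$. We have
$$
\xi(u)=\int_\cC|\nabla v|^2,\quad I(u)=\int_\cC e^{-Nt}G(e^{at}v),\quad \int_{\R^N}\frac{u^2}{|x|^2}\,dx=\int_\cC v^2,\quad \|u\|_2^2=\int_\cC e^{-2t}v^2,
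$$
and \eqref{eq:main} becomes
\begin{equation}\label{eq:cyl}
-\Delta_\cC v=e^{-(a+2)t}g(e^{at}v).
\end{equation}
For $u\in C_0^\infty(\RNo)$ we have $\|\nabla u\|_2^2=\int_\cC|\nabla v|^2+a^2v^2$. By density, $u\in\cD^{1,2}(\R^N)$ if and only if $v\in H^1(\cC)$, and the identity persists. Note also that $a\cdot 2^*=N$ and $\xi(u)=\xi(u^+)+\xi(u^-)$.

\begin{Lem}\label{L:Y}
Let $u\in Y$ and $\eta_n:=\min\{1,(2-|t|/n)^+\}$. Then
\begin{enumerate}
\item[(a)] $\|v(t,\cdot)\|_{L^2(\Sp)}=o(|t|^{1/2})$ as $|t|\to\infty$;
\item[(b)] $\xi(u-\eta_nu)\to0$;
\item[(c)] $\int_{\{|u|>s\}}u^2\,dx<\infty$ for every $s>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $t>T$ we have $\|v(t,\cdot)-v(T,\cdot)\|^2_{L^2(\Sp)}\leq(t-T)\int_{(T,\infty)\times\Sp}|\nabla v|^2$, and the last integral is small for large $T$. Negative $t$ are treated in the same way, so (a) holds. Part (b) follows from (a) and
$$
\xi(u-\eta_nu)\leq2\int_{\{|t|>n\}}|\nabla v|^2+\frac{2}{n^2}\int_{\{n<|t|<2n\}}v^2 .
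$$
By (a), $u\in L^2(B_R)$ for all $R$, and the spherical mean $\bar u$ tends to $0$ as $|x|\to\infty$. The Poincar\'e inequality on $\Sp$ gives $v-\bar v\in H^1(\cC)$, so $u-\bar u\in L^{2^*}(\R^N)$. For large $|x|$, the inequality $|u|>s$ implies $|u|\leq2|u-\bar u|$, and hence $u^2\leq C|u-\bar u|^{2^*}$. This proves (c).
\end{proof}

\begin{Rem}\label{R:compare}
By \cite[Lemma 2.1]{BS1}, $X^1(\R^N)\subset Y\cap L^2(\R^N)$, with squared norm $\xi(u)+\|u\|_2^2$. By Lemma \ref{L:Y}(b), the two spaces are equal and $C_0^\infty(\RNo)$ is dense in them. By Lemma \ref{L:Y}(c), condition \eqref{eq:mass} implies $\cE\subset X^1(\R^N)$. Under (G) we have $\cE=X^1(\R^N)$, and our solutions are critical points of $J$ by density. Conversely, critical points are locally bounded in $\RNo$ by \cite[Theorem 1.1(c)]{BS1}.
\end{Rem}

Next we recall Bliss' inequality. The short proof is the change of variables used in \cite{AFT,Z}.

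\begin{Lem}\label{L:Bliss}
Let $\Lambda:=2^\kappa S^{-\theta}$. If $z\in H^1_{\loc}(\R)$, $z(0)=0$ and $z'\in L^2(\R)$, then
$$
\omega\int_\R\frac{|z|^{2^*}}{|at|^\kappa}\,dt\leq\Lambda\left(\omega\int_\R|z'|^2\,dt\right)^\theta .
$$
The constant $\Lambda$ is optimal already among nonnegative $z\in C_0^\infty(0,\infty)$.
\end{Lem}

\begin{proof}
For $z\in C_0^\infty(0,\infty)$ put $U(x):=z(|x|^{2-N})$. Then
$$
\omega\int_0^\infty|z|^{2^*}t^{-\kappa}\,dt=(N-2)\|U\|_{2^*}^{2^*},\qquad \|\nabla U\|_2^2=(N-2)\,\omega\int_0^\infty|z'|^2\,dt .
$$
For such $z$ the claim is therefore the Sobolev inequality for radial $U\in C_0^\infty(\RNo)$, and $S$ is optimal among the nonnegative ones. The general case follows by density on each half-line, since $\theta>1$.
\end{proof}

By Lemma \ref{L:Y}(c), the Schwarz symmetrization $u^*$ of a nonnegative $u\in Y$ is well defined and finite in $\RNo$. In $X^1(\R^N)$, the next inequality is \cite[Theorem 6.1]{BS1}. We also need the case of equality.

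\begin{Lem}\label{L:PS}
If $0\leq u\in Y$, then $u^*\in Y$ and $\xi(u^*)\leq\xi(u)$. Equality holds only if $u=u^*$.
\end{Lem}

\begin{proof}
For a set $E$ of finite measure, let $E^*$ be the centered ball of the same measure, and let $d(E):=\int_{E^*}|x|^{-2}dx-\int_E|x|^{-2}dx$. Then $d(E)\geq0$, with equality only if $E=E^*$ up to a null set. The functions $u_n:=\eta_nu$ lie in $H^1(\R^N)$. The classical P\'olya--Szeg\H{o} inequality and the layer cake formula (see \cite{LiebLoss}) give
$$
\xi(u_n^*)+a^2\int_0^\infty2s\,d(\{u_n>s\})\,ds\leq\xi(u_n).
$$
Since $u_n\uparrow u$, we have $u_n^*\uparrow u^*$ and $d(\{u_n>s\})\to d(\{u>s\})$ for every $s>0$. By weak lower semicontinuity, Fatou's lemma and Lemma \ref{L:Y}(b), we get $u^*\in Y$ and the same inequality with $u$ in place of $u_n$. If $\xi(u^*)=\xi(u)$, then almost every set $\{u>s\}$ is a centered ball, so $u=u^*$.
\end{proof}

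\section{Variational setting}\label{sect:3}

In this section we assume only (H1) and (H3). The dilation $u\mapsto u(\cdot/\lambda)$ multiplies $\xi$ by $\lambda^{N-2}$ and $I$ by $\lambda^N$. Hence it preserves $Q(u):=I(u)/\xi(u)^\theta$. Let
$$
K:=\sup\{Q(u)\ :\ u\in\cE,\ \xi(u)>0\}.
$$
If $0\leq\varphi\in C_0^\infty(\R^N)$ is radial and nonzero, then $I(\zeta_0\min\{n\varphi,1\})>0$ for large $n$. Thus $K\in(0,\infty]$. Every $u\in\cE$ with $\xi(u)>0$ and $I(u)>0$ has exactly one dilation in $\cM$, and on $\cM$ we have $J=\frac1N\xi=\frac1N(2^*Q)^{-a}>0$. Therefore
\begin{equation}\label{eq:cK}
c=\frac1N(2^*K)^{-a},
\end{equation}
and the minimizers of $J$ on $\cM$ are the maximizers of $Q$ which lie in $\cM$. In particular, $c=0$ if and only if $K=\infty$, and in that case $c$ is not attained. Since $\kappa a=N-1$ and $\theta a=N/2$, we also have
\begin{equation}\label{eq:threshold}
c<c_b\iff K>b\Lambda .
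\end{equation}

The form $\xi$ vanishes exactly on the multiples of $\psi(x):=|x|^{-a}$. Under (H2), the substitution $s=\lambda e^{at}$ gives
\begin{equation}\label{eq:Ipsi}
I(\pm\lambda\psi)=\frac{\omega}{a}\,\lambda^{2^*}A_\pm,\qquad\lambda>0 .
\end{equation}

\begin{Lem}\label{L:kernel}
If $K<\infty$, then $I(u)<0$ for every $u\in\cE\setminus\{0\}$ with $\xi(u)=0$. Consequently,
\begin{equation}\label{eq:Sob}
I(u)\leq K\xi(u)^\theta\qquad\mbox{for all }u\in\cE .
\end{equation}
\end{Lem}

\begin{proof}
The range of such a function $u$ is $(0,\infty)$ or $(-\infty,0)$. By (H1), there is $\varphi\in C_0^\infty(\RNo)$ with $\int_{\R^N} g(u)\varphi\,dx=2$. If $I(u)\geq0$, then $I(u+\varepsilon\varphi)\geq\varepsilon$ for small $\varepsilon>0$, while $\xi(u+\varepsilon\varphi)=\varepsilon^2\xi(\varphi)$. Hence $Q(u+\varepsilon\varphi)\to\infty$ as $\varepsilon\to0^+$, a contradiction.
\end{proof}

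Under (G), the Poho\v{z}aev identity is proved in \cite[Proposition 3.4]{BS1}. The following argument does not require $g(u)u\in L^1(\R^N)$.

\begin{proof}[Proof of Theorem \ref{Th:1}(c)]
Let $u$ be a solution. Then $\Delta u$ is locally bounded in $\RNo$, so $u\in W^{2,p}_{\loc}(\RNo)$ for all $p<\infty$. This gives the stated regularity. The function
$$
P(t):=\int_{\Sp}\frac12v_t^2-\frac12|\nabla_\sigma v|^2+avv_t+e^{-Nt}G(e^{at}v)\,d\sigma
$$
is locally absolutely continuous. By \eqref{eq:cyl} and an integration by parts on $\Sp$,
$$
P'(t)=\int_{\Sp}a|\nabla v|^2-Ne^{-Nt}G(e^{at}v)\,d\sigma .
$$
Thus $P'\in L^1(\R)$, and the limits $P(\pm\infty)$ exist. All terms of $P$ other than $avv_t$ are integrable over $\cC$. By Lemma \ref{L:Y}(a), as $T\to\pm\infty$,
$$
\frac1T\int_0^TP(t)\,dt=\frac{a}{2T}\int_{\Sp}v(T,\sigma)^2\,d\sigma+o(1)\to0 .
$$
Hence $P(\pm\infty)=0$, and so $a\xi(u)=NI(u)$, that is, $\xi(u)=2^*I(u)$. If $\xi(u)=0$, then $v$ is constant, and \eqref{eq:cyl} together with (H1) forces $v=0$.
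\end{proof}

\section{Compactness of radial sequences}\label{sect:4}

Here we assume (H1)--(H3). For radial $u\in Y$, the function $v$ depends only on $t$, and
\begin{equation}\label{eq:holder}
|v(t)-v(t')|\leq\big(\xi(u)/\omega\big)^{1/2}|t-t'|^{1/2}.
\end{equation}

\begin{Lem}\label{L:usc}
If $u\in Y$ is radial, then $G^+(u)\in L^1(\R^N)$, so that $I(u)\in[-\infty,\infty)$ is defined. If in addition $u_n\in Y$ are radial, $\xi(u_n)$ is bounded and $v_n\to v$ locally uniformly, then
$$
\limsup_{n\to\infty}I(u_n)\leq I(u)+b\Lambda\limsup_{n\to\infty}\xi(u_n-u)^\theta .
$$
\end{Lem}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and put $b_\varepsilon:=(b+\varepsilon)(1-\varepsilon)^{-\kappa}$. We claim that there is $T_0>0$ such that
\begin{equation}\label{eq:tail}
e^{-Nt}G^+(e^{at}v_n(t))\leq b_\varepsilon\frac{|v_n(t)|^{2^*}}{|at|^\kappa}+Ce^{-\varepsilon N|t|}\qquad\mbox{for }|t|\geq T_0\mbox{ and all }n .
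\end{equation}
By (H2), $G^+(s)\leq C|s|^{2^*}$ on $\R$. This gives \eqref{eq:tail} whenever $|v_n(t)|\leq e^{-\varepsilon a|t|}$. Otherwise, \eqref{eq:holder} shows that $e^{-\varepsilon a|t|}<|v_n(t)|<e^{\varepsilon a|t|}$ if $T_0$ is large. Then $s=e^{at}v_n(t)$ satisfies $|\log|s||\geq(1-\varepsilon)a|t|$, and \eqref{eq:tail} follows from the definition of $b$.

Let $\|\cdot\|_{(T)}$ denote the norm of $L^{2^*}(\{|t|>T\},\,\omega|at|^{-\kappa}dt)$. Since $\kappa>1$, we have $\|1\|_{(T)}<\infty$. Lemma \ref{L:Bliss}, applied to $v-v(0)$, then shows that $\|v\|_{(T)}$ is finite and tends to $0$ as $T\to\infty$. In particular, \eqref{eq:tail} for the constant sequence yields $G^+(u)\in L^1(\R^N)$.

Applying Lemma \ref{L:Bliss} to $v_n-v-(v_n(0)-v(0))$, we get
$$
\|v_n\|_{(T)}\leq\Lambda^{1/2^*}\xi(u_n-u)^{1/2}+\|v\|_{(T)}+o(1)\qquad\mbox{as }n\to\infty .
$$
On $[-T,T]$ the convergence is uniform. Hence, for $T\geq T_0$,
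\begin{align*}
\limsup_{n\to\infty}I(u_n)&\leq\omega\int_{-T}^Te^{-Nt}G(e^{at}v)\,dt\\
&\quad+b_\varepsilon\Big(\Lambda^{1/2^*}\limsup_{n\to\infty}\xi(u_n-u)^{1/2}+\|v\|_{(T)}\Big)^{2^*}+\frac{C}{\varepsilon}e^{-\varepsilon NT}.
\end{align*}
We conclude by letting $T\to\infty$ and then $\varepsilon\to0$.
\end{proof}

A bound on $\xi(u_n)$ does not control $v_n(0)$. This is where (H4) enters.

\begin{Lem}\label{L:drift}
Assume (H4). If $u_n\in Y$ are radial, $\xi(u_n)\leq1$ and $I(u_n)\geq0$, then $(v_n(0))$ is bounded.
\end{Lem}

\begin{proof}
Suppose that $|v_n(0)|\to\infty$ along a subsequence. By \eqref{eq:holder}, $e^{at}|v_n(t)|\to\infty$ locally uniformly as $n\to\infty$, while $e^{at}|v_n(t)|\to0$ as $t\to-\infty$ for each fixed $n$. Hence there are $t_n\to-\infty$ with $e^{at_n}v_n(t_n)=\pm1$, and we may assume that the sign does not depend on $n$.

The dilation $\widetilde u_n(x):=u_n(e^{-t_n}x)$ corresponds to $\widetilde v_n(t)=e^{at_n}v_n(t+t_n)$. It satisfies
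$$
\widetilde v_n(0)=\pm1,\qquad\xi(\widetilde u_n\mp\psi)=\xi(\widetilde u_n)\leq e^{2at_n}\to0,\qquad I(\widetilde u_n)\geq0 .
$$
Thus $\widetilde v_n\to\pm1$ locally uniformly. Lemma \ref{L:usc} and \eqref{eq:Ipsi} give $0\leq I(\pm\psi)=\omega A_\pm/a$, which contradicts (H4).
\end{proof}

\section{Existence of a ground state}\label{sect:5}

\begin{proof}[Proof of Theorem \ref{Th:1}(a),(b)]
Suppose that $A_\pm\geq0$ for one of the signs. Then $\pm\psi\in\cE$ and $I(\pm\psi)\geq0$ by \eqref{eq:Ipsi}. Lemma \ref{L:kernel} shows that $K=\infty$, so $c=0$ and there is no minimizer.

Now assume (H4), and set
$$
K_{\rad}:=\sup\{I(u)\ :\ u\in\cE\mbox{ radial},\ \xi(u)\leq1\}\in(0,\infty].
$$
Let $(u_n)$ be a maximizing sequence. By Lemma \ref{L:drift} and \eqref{eq:holder}, there is a radial $u\in Y$ such that, along a subsequence, $v_n\to v$ locally uniformly and $v_n'\weakto v'$ in $L^2(\R)$. Put $\alpha:=\xi(u)\in[0,1]$. Then $\xi(u_n-u)\leq1-\alpha+o(1)$, and Lemma \ref{L:usc} gives
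\begin{equation}\label{eq:split}
K_{\rad}\leq I(u)+b\Lambda(1-\alpha)^\theta .
\end{equation}
In particular, $K_{\rad}<\infty$ and $u\in\cE$.

We have $I(w)\leq K_{\rad}\xi(w)^\theta$ for all radial $w\in\cE$. This follows by dilation if $\xi(w)>0$, and from (H4) and \eqref{eq:Ipsi} if $\xi(w)=0$. For arbitrary $w\in\cE$, equimeasurability and Lemma \ref{L:PS} then give
$$
I(w)=I\big((w^+)^*\big)+I\big(-(w^-)^*\big)\leq K_{\rad}\big(\xi(w^+)^\theta+\xi(w^-)^\theta\big)\leq K_{\rad}\,\xi(w)^\theta .
$$
So $K\leq K_{\rad}<\infty$, which proves (a). By \eqref{eq:Sob}, $K=K_{\rad}$.

If $c<c_b$, then $b\Lambda<K$ by \eqref{eq:threshold}. If we had $\alpha<1$, then \eqref{eq:split} and \eqref{eq:Sob} would give
$$
K<K\alpha^\theta+K(1-\alpha)^\theta\leq K .
$$
Hence $\alpha=1$ and $I(u)=K$. A dilation of $u$ minimizes $J$ on $\cM$.
\end{proof}

\begin{Rem}
(i) Let (H2) and \eqref{eq:mass} hold, and let $p\in(2,2^*)$. Replacing $g$ by $g+\lambda|s|^{p-2}s$ does not change $b$ or $A_\pm=-\infty$, while $K\to\infty$ as $\lambda\to\infty$. So $c<c_b$ for all large $\lambda$.

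(ii) If (H4) fails, then $\inf J=0$ also on $\cM\cap X^1(\R^N)$, so this phenomenon is not caused by the choice of the space. Indeed, multiply the function $\pm\psi+\varepsilon\varphi$ from the proof of Lemma \ref{L:kernel} by $\min\{1,(2+t/n)^+\}$. For large $n$, the product lies in $X^1(\R^N)$ and $\xi$ increases by $\omega/n$. On $(-2n,-n)$, the variable $s=e^{at}|v|$ satisfies $ds/s\geq a\,dt$. Hence $I$ changes by at most $C\int_0^{e^{-an}}|G(\pm s)|s^{-2^*-1}ds$, which tends to $0$.
\end{Rem}

\section{Further properties of solutions}\label{sect:6}

\subsection{Every minimizer is a radial solution}

The next statement contains Theorem \ref{Th:1}(d) and does not use (H2). For $\mu=0$, the corresponding result is due to Byeon, Jeanjean and Mari\c{s} \cite{BJM}.

\begin{Prop}\label{P:min}
Assume (H1) and (H3). If $u$ minimizes $J$ on $\cM$, then $u=|u|^*$ or $u=-|u|^*$, and $u$ is a solution of \eqref{eq:main} of class $C^2(\RNo)$.
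\end{Prop}

\begin{proof}
We have $K=Q(u)<\infty$. By \eqref{eq:Sob},
$$
K\big(\xi(u^+)+\xi(u^-)\big)^\theta=I(u^+)+I(-u^-)\leq K\big(\xi(u^+)^\theta+\xi(u^-)^\theta\big).
$$
So one of the numbers $\xi(u^\pm)$ vanishes, say $\xi(u^-)=0$. Then $u^-$ is a multiple of $\psi$. Since $u^+\neq0$, we get $u^-=0$. Next, $K\xi(u)^\theta=I(u^*)\leq K\xi(u^*)^\theta$, so $u=u^*$ by Lemma \ref{L:PS}. The case $\xi(u^+)=0$ is symmetric.

In particular, $u$ is continuous in $\RNo$. For $\varphi\in C_0^\infty(\RNo)$, the function $\varepsilon\mapsto I(u+\varepsilon\varphi)-K\xi(u+\varepsilon\varphi)^\theta$ is differentiable and has a maximum at $0$. Writing $\xi(\cdot,\cdot)$ for the bilinear form of $\xi$, we obtain
$$
\int_{\R^N}g(u)\varphi\,dx=2^*K\xi(u)^{\theta-1}\xi(u,\varphi)=\xi(u,\varphi),
$$
where the last equality uses $u\in\cM$. Thus $u$ is a solution, and $v''$ is continuous by \eqref{eq:cyl}.
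\end{proof}

\subsection{The singularity at the origin}

For power nonlinearities, the behaviour of the ground state at the origin is known from \cite{TZ,MNN}.

\begin{proof}[Proof of Theorem \ref{Th:1}(e)]
Distinguishing the cases $|y|\leq e^{-at/2}$ and $|y|>e^{-at/2}$, we deduce from \eqref{eq:twosided} that
\begin{equation}\label{eq:rhs}
e^{-(a+2)t}|g(e^{at}y)|\leq C\big(e^{-t}+|y|^{2^*-2}t^{-\kappa}\big)|y|,\qquad t\geq1,\ y\in\R .
\end{equation}

\textbf{Step 1.} \textit{The lower bound.} Let $u\geq0$ be a nontrivial solution. By \eqref{eq:twosided} and the strong maximum principle, $v>0$. By \eqref{eq:rhs}, $\Delta_\cC v\leq C_1t^{-\kappa}v$ wherever $t\geq1$ and $v\leq1$. Since $\kappa>2$, we can fix $T\geq 1$ with $(\kappa-1)(\kappa-2)T^{\kappa-2}\geq2C_1$. Choose $\delta>0$ with $2\delta<\min\{1,\min v(T,\cdot)\}$. Then
$$
z(t):=\delta\big(1+(t/T)^{2-\kappa}\big)
$$
satisfies $z''\geq C_1t^{-\kappa}z$ for $t\geq T$.

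For $\varepsilon>0$, the open set $\{t>T,\ z-v-\varepsilon t>0\}$ is bounded. The function $z-v-\varepsilon t$ is subharmonic in it and vanishes on its boundary, so the set is empty. Letting $\varepsilon\to0$ gives $v\geq\delta$ for $t\geq T$. In particular $\int_{B_1}|x|^{-2}u^2\,dx=\infty$, and $u\notin H^1(\R^N)$ by the Hardy inequality.

\textbf{Step 2.} \textit{The limit.} Let $u$ be a minimizer. We have $v=o(t^{1/2})$ and $\frac{2^*-2}{2}-\kappa=-2$. So \eqref{eq:rhs} gives $|v''|\leq\frac1{16}t^{-2}|v|$ for $t\geq T$, with some $T\geq1$. Since $v''\in L^1(T,\infty)$ and $v'\in L^2(\R)$, we have $v'(t)=-\int_t^\infty v''$.

For $\delta>0$ put $p_\delta(t):=t^{1/4}+\delta t^{1/2}$ and $m_\delta:=\sup_{t\geq T}|v|/p_\delta<\infty$. Integrating twice, we get $|v|\leq|v(T)|+\frac13m_\delta p_\delta$. Thus $m_\delta\leq\frac32|v(T)|$, and letting $\delta\to0$ gives $v=O(t^{1/4})$.

Now \eqref{eq:rhs} yields $|v''|\leq Ct^{-2-\nu}|v|$ with $\nu:=(2^*-2)/4$. If $v=O(t^\beta)$ with $0\leq\beta\leq\frac14$, then $v'=O(t^{\beta-1-\nu})$. So either $\beta<\nu$ and $v'$ is integrable, or $v=O(t^{\beta-\nu/2})$. After finitely many steps we find that $v$ has a finite limit as $t\to\infty$. This limit is nonzero by Step 1, applied to $u$, or to $-u$ and the nonlinearity $-g(-s)$.
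\end{proof}

\begin{Rem}
Some lower bound on $g$ is needed in Theorem \ref{Th:1}(e). Suppose that \eqref{eq:mass} holds and that $G(s)\leq-|s|^q$ for large $|s|$, where $q>2^*$. Then every $u\in\cE$ lies in $L^2(\R^N)\cap L^q(\R^N)$. H\"older's inequality gives $v\in L^2(\cC)$, and hence $u\in H^1(\R^N)$.
\end{Rem}

\subsection{The growth condition is optimal}

\begin{proof}[Proof of Theorem \ref{Th:2}]
\textbf{Step 1.} \textit{A lower bound for $K$.} Suppose that the lower limit of $G(s)|\log s|^\kappa s^{-2^*}$, as $s\to\infty$ or as $s\to0^+$, is at least $\beta>0$. We show that $K\geq\beta\Lambda$.

Take $0\leq z\in C_0^\infty(0,\infty)$ with $\omega\int_0^\infty|z'|^2dt=1$. Let $u_\lambda$ correspond to $v_\lambda(t):=\lambda^{1/2}z(\pm t/\lambda)$, with the upper sign in the first case and the lower sign in the second. Then $\xi(u_\lambda)=1$. Moreover $\int_{\R^N} G^-(u_\lambda)\,dx\to0$ as $\lambda\to\infty$. Indeed, in the first case $G^-$ is bounded on $[0,\infty)$ and the supports shrink to the origin, while in the second case $\|u_\lambda\|_\infty\to0$.

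With $s_\lambda(\tau):=e^{\pm a\lambda\tau}\lambda^{1/2}z(\tau)$, we have
$$
\int_{\R^N}G^+(u_\lambda)\,dx=\omega\int_{\{z>0\}}z(\tau)^{2^*}\,\lambda^\kappa\,\frac{G^+(s_\lambda(\tau))}{s_\lambda(\tau)^{2^*}}\,d\tau ,
$$
and $|\log s_\lambda(\tau)|/\lambda\to a\tau$. Fatou's lemma gives $K\geq\beta\omega\int_0^\infty z^{2^*}(a\tau)^{-\kappa}d\tau$. Since $\Lambda$ is optimal, $K\geq\beta\Lambda$. In the situation of (a), $\beta$ is arbitrary, so $K=\infty$ and (a) follows.

\textbf{Step 2.} \textit{The nonlinearity in (b).} The function $h(\tau):=(1+\tau)^{-3/2}(1+\sqrt\tau)^{1-2^*}$ is decreasing on $[0,\infty)$, with $h(0)=1$ and $h(\tau)\sim\tau^{-\kappa}$ at infinity. By convexity, $(1+y)^{2^*}\leq(1+\delta)^{2^*-1}y^{2^*}+(1+1/\delta)^{2^*-1}$ for $y\geq0$ and $\delta>0$. The choice $\delta=\tau^{-1/2}$ gives
\begin{equation}\label{eq:convex}
(1+y)^{2^*}h(\tau)\leq y^{2^*}\tau^{-\kappa}+(1+\tau)^{-3/2}.
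\end{equation}
Let $F$ be smooth and even, with $F=0$ on $[-1,1]$ and $0\leq F(s)\leq s^{2^*}h(\log s)$ for $s\geq1$, where the last inequality is an equality for $s\geq2$. Put $G(s):=F(s)-\frac\ell2s^2$, with $\ell>0$ to be fixed. Then $g=G'$ has the stated behaviour, (H1)--(H4) hold with $b=1$, and $K\geq\Lambda$ by Step 1.

\textbf{Step 3.} \textit{There is no minimizer for large $\ell$.} Suppose that $Q(u)=K$. By Proposition \ref{P:min} and the evenness of $G$, we may assume that $u=u^*$. Since $I(u)>0$, the function $u$ exceeds $1$ somewhere. After a dilation, $v(0)=1$. Then $F(u)=0$ for $t<0$.

For $t>0$ we have $e^{-Nt}F(e^{at}v)\leq v^{2^*}h(at+\log v)$. If $v\geq1$, then by \eqref{eq:convex} this is at most $(v-1)^{2^*}(at)^{-\kappa}+(1+at)^{-3/2}$. If $e^{-at/2}\leq v<1$, it is at most $h(at/2)$. If $v<e^{-at/2}$, it is at most $e^{-Nt/2}$. Put $E_\pm:=\omega\int_{\{\pm t>0\}}|v'|^2dt$. Lemma \ref{L:Bliss} gives
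$$
I(u)\leq\Lambda E_+^\theta+C_0-\frac\ell2\|u\|_2^2,
$$
where $C_0$ depends only on $N$.

If $\Lambda E_-^\theta>C_0$, then $I(u)<\Lambda(E_+^\theta+E_-^\theta)\leq\Lambda\xi(u)^\theta$. Otherwise $v\geq\frac12$ on $[-t_0,0]$ for some $t_0=t_0(N)>0$, so $\|u\|_2^2\geq\omega t_0/4$. If we fix $\ell>8C_0/(\omega t_0)$, we again get $I(u)<\Lambda\xi(u)^\theta$. In both cases $Q(u)<\Lambda\leq K$, a contradiction.

Hence there is no minimizer. Theorem \ref{Th:1}(b) now gives $c\geq c_1$, and $K\geq\Lambda$ gives $c\leq c_1$.
\end{proof}

\section{Existence of non-radial solutions}\label{sect:7}

From now on we assume (O1)--(O3), and we fix $(\Gamma,\chi)$ with $\cD_\chi\neq\{0\}$. By (O2), $g(s)s\leq C|s|^{2^*}$ on $\R$. Hence
\begin{equation}\label{eq:onesided}
G(\lambda s)\geq G(s)-C(1-\lambda)|s|^{2^*},\qquad s\in\R,\ \lambda\in[0,1].
\end{equation}
Moreover, $G^+(s)\leq C|s|^{2^*}$, and $G^+(s)=o(|s|^{2^*})$ at zero and at infinity. In particular, $I(u)\in[-\infty,\infty)$ is defined for all $u\in\cD^{1,2}(\R^N)$. We fix a smooth radial function $\eta$ with $0\leq\eta\leq1$, $\eta=1$ in $B_1$ and $\eta=0$ outside $B_2$.

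Let $\mu_\chi$ be the best constant in the inequality $\mu_\chi\int_{\R^N}|x|^{-2}u^2\,dx\leq\|\nabla u\|_2^2$ on $\cD_\chi$. As in \cite[Lemma 7.1]{BS1}, elements of $\cD_\chi$ have zero spherical means. Hence $\int_\cC|\nabla v|^2\geq(N-1)\int_\cC v^2$, and $\mu_\chi\geq a^2+N-1$. We fix any $\mu\in(0,\mu_\chi)$; the value $\mu=a^2$ is always allowed. Then
$$
\xi_\mu(u):=\int_{\R^N}|\nabla u|^2-\mu\frac{u^2}{|x|^2}\,dx
$$
is the square of an equivalent norm on $\cD_\chi$. Put
$$
K_\chi:=\sup\{I(u)\ :\ u\in\cD_\chi,\ \xi_\mu(u)=1\}.
$$
This number is finite by the Sobolev inequality. It is positive: if $\varphi\in\cD_\chi\setminus\{0\}$ has compact support, then $I$ is positive at the truncation of $n\varphi$ at the levels $\pm\zeta_0$, for large $n$. By dilation,
\begin{equation}\label{eq:Sobchi}
I(u)\leq K_\chi\,\xi_\mu(u)^\theta,\qquad u\in\cD_\chi .
\end{equation}

\subsection{Bumps at infinity are not optimal}

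For a subgroup $\Sigma\subset\Gamma$, let $\cD_\Sigma$ be the space of $z\in\cD^{1,2}(\R^N)$ with $z\circ\gamma=\chi(\gamma)z$ for all $\gamma\in\Sigma$.

\begin{Prop}\label{P:strict}
Let $e\in\Sp$ have a finite orbit $\Gamma e$ with $k$ points, and let $\Sigma$ be its stabilizer. Then
$$
kI(w)<K_\chi\big(k\|\nabla w\|_2^2\big)^\theta\qquad\mbox{for every }w\in\cD_\Sigma\setminus\{0\}.
$$
\end{Prop}

\begin{proof}
\textbf{Step 1.} \textit{The non-strict inequality.} Write $\Gamma e=\{\gamma_1e,\dots,\gamma_ke\}$, and fix $L>0$ with $L|\gamma_ie-\gamma_je|>4$ for $i\neq j$. If $z\in\cD_\Sigma$ vanishes outside $B_{2R}$, set
$$
Z(x):=\sum_{i=1}^k\chi(\gamma_i)\,z(\gamma_i^{-1}x-LRe).
$$
Each term depends only on the coset $\gamma_i\Sigma$, so $Z\in\cD_\chi$. The terms have disjoint supports, on which $|x|\leq(L+2)R$. With $c_e:=k\mu(L+2)^{-2}>0$, we obtain from \eqref{eq:Sobchi}
\begin{equation}\label{eq:transplant}
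kI(z)\leq K_\chi\,\xi_\mu(Z)^\theta,\qquad0\leq\xi_\mu(Z)\leq k\|\nabla z\|_2^2-c_eR^{-2}\|z\|_2^2 .
\end{equation}
For arbitrary $z\in\cD_\Sigma$, we have $\eta(\cdot/R)z\to z$ in $\cD^{1,2}(\R^N)$ as $R\to\infty$. By \eqref{eq:onesided},
\begin{equation}\label{eq:cut}
I(\eta(\cdot/R)z)\geq I(z)-C\int_{\{|x|>R\}}|z|^{2^*}dx .
\end{equation}
Hence
\begin{equation}\label{eq:weak}
kI(z)\leq K_\chi\big(k\|\nabla z\|_2^2\big)^\theta,\qquad z\in\cD_\Sigma .
\end{equation}
Assume, for a contradiction, that equality holds for some $w\neq0$. After a dilation, $k\|\nabla w\|_2^2=1$ and $kI(w)=K_\chi$.

\textbf{Step 2.} \textit{A Caccioppoli inequality.} Let $\zeta$ be a radial Lipschitz function which is constant outside a ball. We apply \eqref{eq:weak} and \eqref{eq:onesided} to $z=(1-\varepsilon\zeta^2)w$ and let $\varepsilon\to0^+$. This gives
$$
\int_{\R^N}|\nabla(\zeta w)|^2-w^2|\nabla\zeta|^2\,dx=\int_{\R^N}\nabla w\cdot\nabla(\zeta^2w)\,dx\leq C\int_{\R^N}\zeta^2|w|^{2^*}dx,
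$$
with $C$ independent of $\zeta$. The last integral is at most $S^{-1}\|w\|_{L^{2^*}(\{\zeta\neq0\})}^{2^*-2}\|\nabla(\zeta w)\|_2^2$. So for every $\delta\in(0,1)$ there is $R_\delta$ such that
\begin{equation}\label{eq:cacc}
(1-\delta)\|\nabla(\zeta w)\|_2^2\leq\int_{\R^N}w^2|\nabla\zeta|^2\,dx\qquad\mbox{whenever }\zeta=0\mbox{ in }B_{R_\delta}.
\end{equation}

\textbf{Step 3.} \textit{The mass $m(R):=\int_{B_R}w^2\,dx$ is $O(R^\varepsilon)$ for every $\varepsilon>0$.} If $N=3$, then \eqref{eq:mass}, $G(w)\in L^1(\R^N)$ and $w\in L^{2^*}(\R^N)$ imply $w\in L^2(\R^N)$.

Let $N\geq4$, so that $a^2\geq1$. Take $\beta\in(0,1)$ and $\delta\in(0,1-\beta^2)$, and put $\zeta:=(1-\eta(x/R_\delta))\min\{|x|,n\}^\beta$. For $|x|>2R_\delta$ we have $|\nabla\zeta|\leq\beta\zeta/|x|$. So \eqref{eq:cacc} and the Hardy inequality give
$$
(1-\delta-\beta^2)\int_{\R^N}\frac{\zeta^2w^2}{|x|^2}\,dx\leq C,
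$$
with $C$ independent of $n$. Letting $n\to\infty$, we find $m(R)=O(R^{2-2\beta})$, as claimed.

Put $\widetilde m(R):=m(2R)-m(R/2)$. Suppose that $\widetilde m(R)\geq\varepsilon m(R)$ for some $\varepsilon>0$ and all large $R$. Then $m(2R)\geq(1+\varepsilon)m(R/2)$, and $m$ would grow at least like a positive power of $R$. Hence there is a sequence of radii $R\to\infty$ along which $\widetilde m(R)=o(m(R))$.

\textbf{Step 4.} \textit{Conclusion.} We use \eqref{eq:cacc} with $\delta=\frac12$ and $\zeta=1-\eta(2x/R)$, together with the Sobolev inequality. For large $R$ this gives
$$
\int_{\{|x|>R\}}|\nabla w|^2+|w|^{2^*}\,dx\leq CR^{-2}\widetilde m(R).
$$
In view of \eqref{eq:cut}, the function $z:=\eta(\cdot/R)w$ satisfies
$$
kI(z)\geq K_\chi-CR^{-2}\widetilde m(R),\qquad k\|\nabla z\|_2^2\leq1+CR^{-2}\widetilde m(R),\qquad\|z\|_2^2\geq m(R).
$$
Along the radii from Step 3, \eqref{eq:transplant} shows that eventually $\xi_\mu(Z)\leq1$, so $\xi_\mu(Z)^\theta\leq\xi_\mu(Z)$. Therefore
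$$
K_\chi-CR^{-2}\widetilde m(R)\leq K_\chi\big(1+CR^{-2}\widetilde m(R)-c_eR^{-2}m(R)\big).
$$
This means $m(R)\leq C\widetilde m(R)$, a contradiction.
\end{proof}

\subsection{Compactness of maximizing sequences}

The choice of centers in the next lemma is modelled on the one used by Clapp \cite{Clapp}.

\begin{Lem}\label{L:centers}
Let $(u_n)$ be bounded in $\cD_\chi$, with $\liminf_{n\to\infty} I(u_n)>0$. After passing to a subsequence, there are $y_n\in\R^N$ and a subgroup $\Sigma\subset\Gamma$ of finite index such that
\begin{enumerate}
\item[(a)] $u_n(\cdot+y_n)\weakto w\neq0$ in $\cD^{1,2}(\R^N)$ and almost everywhere;
\item[(b)] either $y_n=0$ for all $n$, or $|y_n|\to\infty$;
\item[(c)] $\Sigma$ is the stabilizer of every $y_n$, and $|\gamma y_n-y_n|\to\infty$ for $\gamma\in\Gamma\setminus\Sigma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $p\in(2,2^*)$. For every $\varepsilon>0$ there are $\delta,C>0$ with $G^+(s)\leq\varepsilon|s|^{2^*}+C((|s|-\delta)^+)^p$. So, for some $\delta>0$, the sequence $(|u_n|-\delta)^+$ is bounded in $H^1(\R^N)$ and does not tend to $0$ in $L^p(\R^N)$. By Lions' lemma \cite[Lemma I.1]{Lions}, along a subsequence there are $y_n$ with $\inf_n\int_{B(y_n,1)}u_n^2\,dx>0$. Thus (a) holds along a further subsequence, and this remains true if $(y_n)$ is changed by a bounded sequence.

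Let $W$ be the linear space of $N\times N$ matrices $M$ for which $(My_n)$ is bounded. Passing to a subsequence can only enlarge $W$, and we choose one for which $\dim W$ is maximal. Then $|My_n|\to\infty$ for every $M\notin W$. If $\mathrm{id}\in W$, we replace $y_n$ by $0$ and take $\Sigma=\Gamma$.

Otherwise $|y_n|\to\infty$. The set $\Sigma:=\Gamma\cap(\mathrm{id}+W)$ is closed, and it is a subgroup because $\Gamma$ acts by isometries. Its mean $\Pi:=\int_\Sigma\gamma\,d\gamma$ with respect to the normalized Haar measure lies in $\mathrm{id}+W$. Replacing $y_n$ by $\Pi y_n$ is therefore a bounded change. After it, $\Sigma$ fixes each $y_n$, and $|\gamma y_n-y_n|\to\infty$ for $\gamma\notin\Sigma$.

If $\gamma_1,\dots,\gamma_j$ lie in distinct left cosets of $\Sigma$, then the balls $B(\gamma_iy_n,R)$ are eventually disjoint, for any $R$. Since $|u_n|$ is $\Gamma$-invariant, we get $j\|w\|_{2^*}^{2^*}\leq\sup_n\|u_n\|_{2^*}^{2^*}$. So the index is finite. Consequently, $\Sigma$ is exactly the stabilizer of $y_n$ for large $n$.
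\end{proof}

\begin{Prop}\label{P:attained}
The supremum $K_\chi$ is attained.
\end{Prop}

\begin{proof}
Let $u_n\in\cD_\chi$ satisfy $\xi_\mu(u_n)=1$ and $I(u_n)\to K_\chi$. Take $y_n$, $\Sigma$ and $w$ from Lemma \ref{L:centers}, and let $\gamma_1,\dots,\gamma_k$ represent the left cosets of $\Sigma$. Both $w_n:=u_n(\cdot+y_n)$ and $w$ belong to $\cD_\Sigma$. Put
$$
\alpha:=\xi_\mu(w)\quad\mbox{if }y_n=0,\qquad\alpha:=k\|\nabla w\|_2^2\quad\mbox{if }|y_n|\to\infty .
$$
In the first case $k=1$. In both cases $\alpha>0$.

By Vitali's theorem, $\int_{B_R}G^+(w_n)\,dx\to\int_{B_R}G^+(w)\,dx$ for every $R$. So we can choose $R_n\to\infty$ so slowly that
$$
\limsup_{n\to\infty}\int_{B_{R_n}}G^+(w_n)\,dx\leq\int_{\R^N}G^+(w)\,dx,
$$
that the balls $B(\gamma_iy_n,R_n)$ are disjoint, and that $R_n=o(|y_n|)$ if $|y_n|\to\infty$. The number of disjoint dyadic annuli in $B_{R_n}\setminus B_{\sqrt{R_n}}$ tends to infinity. Hence there are $\rho_n\in[\sqrt{R_n},R_n/2]$ such that
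\begin{equation}\label{eq:annuli}
\int_{\Omega_n}|\nabla u_n|^2+|u_n|^{2^*}\,dx\to0,\qquad\Omega_n:=\bigcup_{i=1}^k\{\rho_n<|x-\gamma_iy_n|<2\rho_n\}.
\end{equation}
The function $\phi_n:=\sum_{i=1}^k\eta((\cdot-\gamma_iy_n)/\rho_n)$ is $\Gamma$-invariant, so $z_n:=(1-\phi_n)u_n\in\cD_\chi$.

For large $n$ we have $|x|\geq\rho_n$ on $\Omega_n$. By H\"older's inequality and \eqref{eq:annuli}, the bilinear form of $\xi_\mu$ satisfies
$$
|\xi_\mu(\phi_nu_n,z_n)|\leq C\int_{\Omega_n}|\nabla u_n|^2+\rho_n^{-2}u_n^2\,dx\to0 .
$$
Moreover, $\eta(\cdot/\rho_n)w_n\weakto w$ in $\cD^{1,2}(\R^N)$. If $|y_n|\to\infty$, we also have
$$
\int_{\R^N}\frac{(\phi_nu_n)^2}{|x|^2}\,dx\leq C\frac{\rho_n^2}{|y_n|^2}\|u_n\|_{2^*}^2\to0 .
$$
In both cases, weak lower semicontinuity gives $\liminf_{n\to\infty}\xi_\mu(\phi_nu_n)\geq\alpha$. Therefore $\alpha\leq1$ and $\limsup_{n\to\infty}\xi_\mu(z_n)\leq1-\alpha$.

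Since $G$ is even, \eqref{eq:onesided} gives
$$
I(u_n)\leq k\int_{B_{\rho_n}}G(w_n)\,dx+I(z_n)+C\int_{\Omega_n}|u_n|^{2^*}dx .
$$
We pass to the limit, using the choice of $R_n$ for $G^+$, Fatou's lemma for $G^-$, and \eqref{eq:Sobchi} for $z_n$. This yields
$$
kI(w)\geq K_\chi\big(1-(1-\alpha)^\theta\big)\geq K_\chi\alpha^\theta .
$$
If $|y_n|\to\infty$, this contradicts Proposition \ref{P:strict}, applied with $e=y_n/|y_n|$ for one large $n$. Hence $y_n=0$, and $w\in\cD_\chi\setminus\{0\}$ gives equality in \eqref{eq:Sobchi}. A dilation of $w$ attains $K_\chi$.
\end{proof}

\subsection{Maximizers are solutions}

Since $g$ has no lower bound, $I$ need not be differentiable. We therefore prove local boundedness first.

\begin{Lem}\label{L:EL}
If $w$ attains $K_\chi$, then the dilation $u$ of $w$ with $\xi_\mu(u)=2^*I(u)$ is a solution of \eqref{eq:mu}. Moreover,
\begin{equation}\label{eq:level}
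\frac12\xi_\mu(u)-I(u)=\frac1N(2^*K_\chi)^{-a}.
\end{equation}
\end{Lem}

\begin{proof}
Let $0\leq\varphi\in C_0^\infty(\RNo)$ be $\Gamma$-invariant, let $\delta>0$, and put $\phi:=\varphi\,(w^2+\delta^2)^{-1/2}$. Then $\phi$ is bounded and $\phi w\in\cD_\chi$. We apply \eqref{eq:Sobchi} and \eqref{eq:onesided} to $(1-\varepsilon\phi)w$ and let $\varepsilon\to0^+$. This gives $\xi_\mu(w,\phi w)\leq C\int_{\R^N}\phi|w|^{2^*}dx$, with $C$ independent of $\varphi$ and $\delta$. Since $s\mapsto s(s^2+\delta^2)^{-1/2}$ is increasing, letting $\delta\to0$ yields
$$
\int_{\R^N}\nabla|w|\cdot\nabla\varphi\,dx\leq\int_{\R^N}V|w|\varphi\,dx,\qquad V:=\frac{\mu}{|x|^2}+C|w|^{2^*-2}\in L^{N/2}_{\loc}(\RNo).
$$
Both $|w|$ and $V$ are $\Gamma$-invariant. By averaging over $\Gamma$, the inequality holds for all nonnegative $\varphi\in C_0^\infty(\RNo)$.

The Brezis--Kato iteration (\cite{BrezisKato}, \cite[Lemma B.3]{Struwe}) applies to the subsolution $|w|$, because it uses only the nonnegative test functions $\zeta^2|w|\min\{|w|^{2\beta},n\}$, where $\zeta$ is a cut-off. It gives $w\in L^p_{\loc}(\RNo)$ for all $p<\infty$. The same is then true of $V|w|$, and the local maximum principle for subsolutions \cite[Theorem 8.17]{GT} gives $w\in L^\infty_{\loc}(\RNo)$.

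We can now differentiate $I-K_\chi\xi_\mu^\theta$ at $u$, as in the proof of Proposition \ref{P:min}. We obtain $\xi_\mu(u,\varphi)=\int_{\R^N}g(u)\varphi\,dx$ for $\varphi\in\cD_\chi\cap C_0^\infty(\RNo)$. For a general test function $\varphi$, neither side changes when $\varphi$ is replaced by $\int_\Gamma\chi(\gamma)\,\varphi\circ\gamma\,d\gamma\in\cD_\chi$, because $g$ is odd. Hence $u$ is a solution. Formula \eqref{eq:level} is obtained in the same way as \eqref{eq:cK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:3}]
(a) Take $\mu=a^2$, so that $\xi_\mu=\xi$. Proposition \ref{P:attained} and Lemma \ref{L:EL} give a solution $u\in\cM\cap\cD_\chi$. It maximizes $Q$ on $\cD_\chi\setminus\{0\}$, so it minimizes $J$ on $\cM\cap\cD_\chi$.

If $\chi(\gamma)=-1$, then $u^-=u^+\circ\gamma$. Hence $u^+\in\cM$ and $J(u)=2J(u^+)\geq2c$. In the case of equality, $u^+$ would be radial by Proposition \ref{P:min}. This would give $u^-=u^+$, so $u=0$, which is impossible.

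(b) Let $\mu>0$, and let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. Let $\Gamma_j$ be the dihedral group generated by the reflections in the $j$ hyperplanes which form the zero set of $\mathrm{Im}\,(x_1+ix_2)^j$, and let $\chi_j:=\det$. The space $\cD_{\chi_j}$ contains $\eta(x)\,\mathrm{Im}\,(x_1+ix_2)^j$, so it is nontrivial.

Every $u\in\cD_{\chi_j}$ vanishes on these hyperplanes. Wirtinger's inequality on intervals of length $\pi/j$ gives
$$
\int_\cC|\nabla v|^2\geq\int_\cC|\partial_\vartheta v|^2\geq j^2\int_\cC v^2 ,
$$
so $\mu_{\chi_j}\geq a^2+j^2$. If $j^2\geq2\mu$, then $\mu<\mu_{\chi_j}$ and $\|\nabla u\|_2^2\leq2\xi_\mu(u)$ on $\cD_{\chi_j}$. For such $j$, Proposition \ref{P:attained} and Lemma \ref{L:EL} provide a nontrivial solution $u_j\in\cD_{\chi_j}$.

If $u\in\cD_{\chi_j}$ and $\xi_\mu(u)=1$, then the Sobolev inequality in each of the $2j$ congruent wedges gives
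$$
I(u)\leq C\|u\|_{2^*}^{2^*}\leq C\,2j\left(\frac{\|\nabla u\|_2^2}{2j}\right)^\theta\leq Cj^{1-\theta}.
$$
Thus $K_{\chi_j}\leq Cj^{1-\theta}$. Since $a(\theta-1)=1$, formula \eqref{eq:level} shows that the energy of $u_j$ is at least $j/C$.

Finally, under \eqref{eq:mass}, every $u\in\cD^{1,2}(\R^N)$ with $G(u)\in L^1(\R^N)$ lies in $L^2(\R^N)$, and hence in $H^1(\R^N)$.
\end{proof}

\end{document}
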